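\documentclass{article}
\usepackage{amssymb, latexsym, amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\Large\bf Additive forms of Hamilton's Harnack inequality and of the Bakry--\'Emery gradient estimate on complete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\begin{minipage}{120mm}
{\bf Abstract}. Let $P_t$ be the heat semigroup of the Witten Laplacian on a complete Riemannian manifold with $Ric_{m,n}(L)\geq -K$. We show that the factor $e^{Kt}$ in the Bakry--\'Emery gradient estimate can be replaced by an additive term,
$$|\nabla P_tf|\leq P_t|\nabla f|+\sqrt{(m-1)K}\,P_t|f|,$$
and we find the optimal time-independent term when $0\leq f\leq 1$. This leads to a Hamilton type inequality which is always within a factor two of the best possible bound, and is asymptotically exact whenever the time or the value of the solution degenerates. In particular, solutions of the heat equation with $0<u\leq A$ satisfy
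$$|\nabla\log u|\leq \sqrt{t^{-1}\log (A/u)}+\sqrt{(m-1)K},$$
and both constants are optimal at every fixed time.
\end{minipage}

\section{Introduction}

Hamilton's Harnack inequality compares the values of a bounded solution of the heat equation at a single time. If $M$ is compact, $Ric\geq -K$ with $K\geq 0$, and $0<u\leq A$ solves $\partial_tu=\Delta u$, then \cite{H}
\begin{equation}
|\nabla\log u|^2\leq\Big({1\over t}+2K\Big)\log(A/u).\label{Ham}
\end{equation}
Kotschwar \cite{Ko} showed that completeness of $M$ is enough.

Let now $(M,g)$ be a complete connected $n$-dimensional Riemannian manifold, $\phi\in C^2(M)$ and $d\mu=e^{-\phi}dv$. We write $L=\Delta-\nabla\phi\cdot\nabla$ for the Witten Laplacian, $P_t$ for its heat semigroup, and $p_t(x,y)$ for its heat kernel with respect to $\mu$. The Bakry--\'Emery Ricci curvatures \cite{BE} are
$$Ric(L)=Ric+\nabla^2\phi,\qquad Ric_{m,n}(L)=Ric(L)-{\nabla\phi\otimes\nabla\phi\over m-n}.$$
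The value $m=n$ is allowed when $\phi$ is constant, and then $Ric_{n,n}(L)=Ric$. For $Ric(L)\geq -K$ and $\partial_tu=Lu$, X.-D. Li \cite[Theorem 1.1]{Li16} improved $(\ref{Ham})$ to
\begin{equation}
|\nabla\log u|^2\leq{2K\over 1-e^{-2Kt}}\log(A/u).\label{Li}
\end{equation}
The strongest dimension-free statement is due to Bakry and Ledoux \cite{BL1}; see also \cite[Proposition 2.1]{BGL}. Let $\Phi$ be the standard normal distribution function and $I=\Phi'\circ\Phi^{-1}$. Then, for measurable $f:M\to[0,1]$,
\begin{equation}
|\nabla P_tf|\leq\Big({K\over 1-e^{-2Kt}}\Big)^{1/2}I(P_tf).\label{BL}
\end{equation}
In all these estimates, and in the recent ones of Chabi and Souplet \cite{CS}, the curvature is multiplied by $\log(A/u)$ when $u/A$ is small. This reflects the factor $e^{Kt}$ in the Bakry--\'Emery gradient estimate \cite{BE, Ba}
\begin{equation}
|\nabla P_tf|\leq e^{Kt}P_t|\nabla f|.\label{BE}
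\end{equation}
By contrast, the sharp form of Yau's estimate \cite{Y, LW, Li05} says that positive $L$-harmonic functions satisfy $|\nabla\log u|\leq\sqrt{(m-1)K}$ when $Ric_{m,n}(L)\geq -K$.

Our aim is to show that, in finite dimension, the curvature enters both $(\ref{Li})$ and $(\ref{BE})$ only additively, through the optimal bound for harmonic functions. Unless otherwise stated, we assume that
\begin{equation}
Ric_{m,n}(L)\geq -K,\qquad K\geq 0,\quad n\leq m<\infty,\quad m>1.\label{CD}
\end{equation}
For $L=\Delta$ and $m=n$ this is Hamilton's curvature hypothesis. Set
$$\kappa=\sqrt{K/(m-1)},\qquad k=(m-1)\kappa=\sqrt{(m-1)K}.$$
For $K>0$ define
$$\Theta(r)={\int_{-\infty}^r\cosh^{1-m}(\kappa s)\,ds\over\int_{-\infty}^{\infty}\cosh^{1-m}(\kappa s)\,ds},\qquad J=\Theta'\circ\Theta^{-1},$$
and for $K=0$ put $J=0$. Both $I$ and $J$ are extended by $0$ at the endpoints of $[0,1]$. We have $J(a)\leq k\min\{a,1-a\}$. For example, $J(a)=\pi^{-1}\sqrt K\sin\pi a$ when $m=2$.

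Our first result is the following improvement of $(\ref{Li})$ and $(\ref{BL})$.

\begin{theorem}\label{T1}
Assume $(\ref{CD})$. Let $u$ solve $\partial_tu=Lu$ on $(0,T]\times M$ with $0<u\leq A$, and put $v=u/A$. Then
\begin{equation}
|\nabla v|\leq{I(v)\over\sqrt{2t}}+J(v).\label{M1}
\end{equation}
In particular,
\begin{equation}
|\nabla\log u|\leq\sqrt{\log(A/u)\over t}+\sqrt{(m-1)K}.\label{M2}
\end{equation}
More precisely, we have the following inequality, which contains both $(\ref{BL})$ and $(\ref{M1})$:
\begin{equation}
2\int_0^t\max\big\{e^{-Ks}|\nabla v|,\ |\nabla v|-J(v)\big\}^2ds\leq I(v)^2.\label{M3}
\end{equation}
Here $v$ and $\nabla v$ are evaluated at $(t,x)$.
\end{theorem}

Theorem \ref{T1} rests on a version of $(\ref{BE})$ in which nothing grows with time.

\begin{theorem}\label{T2}
Assume $(\ref{CD})$. For every Lipschitz function $f:M\to[0,1]$ and every $t>0$,
\begin{equation}
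|\nabla P_tf|\leq P_t|\nabla f|+J(P_tf).\label{C1}
\end{equation}
For every bounded Lipschitz function $f$ and every $t>0$,
\begin{equation}
|\nabla P_tf|\leq P_t|\nabla f|+\sqrt{(m-1)K}\,P_t|f|.\label{C2}
\end{equation}
\end{theorem}

To discuss optimality, fix $n$, $m$ and $K>0$. Let $Q(t,a)$ be the supremum of $|\nabla u(t,x)|$ over all $(M,g,\phi)$ satisfying $(\ref{CD})$, all solutions $u:(0,\infty)\times M\to(0,1)$, and all $x$ with $u(t,x)=a$. Thus $Q$ is the best possible bound of Hamilton type.

\begin{theorem}\label{T3}
{\rm (i)} The ratio
$${Q(t,a)\over I(a)/\sqrt{2t}+J(a)}$$
lies in $[1/2,1]$. It tends to $1$ as $(t,a)$ leaves every compact subset of $(0,\infty)\times(0,1)$.

{\rm (ii)} For every fixed $t>0$,
$$\lim_{a\to0}\Big({Q(t,a)\over a}-\sqrt{\log(1/a)\over t}\Big)=\sqrt{(m-1)K}.$$

{\rm (iii)} Inequality $(\ref{C1})$ becomes false if $J$ is decreased at any one point of $(0,1)$.
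\end{theorem}

We do not determine the exact value of $Q$ at a given pair $(t,a)$.

Theorem \ref{T2} also gives Harnack inequalities which do not involve the upper bound $A$.

\begin{theorem}\label{T4}
Assume $(\ref{CD})$. Let $f\in C_b(M)$ with $\inf f>0$, let $S\subset M$ be closed, and put $S_d=\{z:d(z,S)\leq d\}$. Then, for $t>0$, $p>1$, $x,y\in M$ and $d=d(x,y)$,
\begin{align}
|\nabla\log P_tf|&\leq\Big({P_t(f\log f)-P_tf\log P_tf\over t\,P_tf}\Big)^{1/2}+k,\label{H1}\\
P_tf(x)&\leq\big(P_t(f^p)(y)\big)^{1/p}\exp\Big({d^2\over4(p-1)t}+kd\Big),\label{H2}\\
P_t1_S(x)&\leq e^{kd}\,P_t1_{S_d}(y).\label{H3}
\end{align}
\end{theorem}

As an application of $(\ref{M2})$, the heat kernel estimate of \cite[Theorem 1.4]{Li16} extends from bounded time intervals to all times. For $K=0$ and $L=\Delta$, the following bound is known; see the discussion in \cite{CS}.

\begin{corollary}\label{Cor}
Assume $(\ref{CD})$. For all $\delta>0$, $t>0$ and $x,y\in M$,
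$$|\nabla_x\log p_t(x,y)|\leq(1+\delta){d(x,y)\over2t}+C(m,\delta)\Big({1\over\sqrt t}+\sqrt K\Big).$$
\end{corollary}

\begin{remark}{\rm The hypothesis $Ric(L)\geq-K$ alone allows no improvement of $(\ref{BL})$. On $\mathbb R$ with $\phi=-Kx^2/2$, the solution $u=\Phi\big(x\sqrt{K/(1-e^{-2Kt})}\big)$ gives equality in $(\ref{BL})$, and asymptotic equality in $(\ref{Li})$ as $x\to-\infty$. If $Ric(L)\geq-K$ and $|\nabla\phi|\leq B$, then $Ric_{m,n}(L)\geq-K-B^2/(m-n)$ for all $m>n$. Optimizing $(\ref{M2})$ over $m$ gives
$$|\nabla\log u|\leq\sqrt{t^{-1}\log(A/u)}+\sqrt{(n-1)K}+B.$$}
\end{remark}

\begin{remark}{\rm The closest finite-dimensional results known to us are the reverse logarithmic Sobolev inequalities of Bakry--Ledoux \cite{BL2} and Bakry--Bolley--Gentil \cite{BBG}. They involve $LP_tf$, and for harmonic functions they give $\sqrt{mK}$ in place of $\sqrt{(m-1)K}$. The stationary bound $|\nabla v|\leq J(v)$ is an elliptic comparison with a one-dimensional model, of the kind developed by Bakry--Qian \cite{BQ} and Andrews--Xiong \cite{AX}, and we claim no novelty for it. The dimension-free counterpart of $(\ref{H2})$ is Wang's Harnack inequality \cite{W}. That of $(\ref{H3})$ is in \cite{BGL}, where $S$ is enlarged by $e^{Kt}d$.}
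\end{remark}

Section 2 contains a refined Bochner inequality and an auxiliary nonlinear flow. Section 3 uses them to prove Theorem \ref{T2}. Theorems \ref{T1} and \ref{T4} are derived in Section 4, and Corollary \ref{Cor} in Section 5. The examples behind Theorem \ref{T3} are given in Section 6.

\section{The Bochner formula and an auxiliary flow}

Since $J$ is proportional to $\sqrt K$, the case $K=0$ follows by letting $K\to0$. We assume $K>0$ from now on. We have $J(1-a)=J(a)$ and $J'(\Theta(r))=-k\tanh\kappa r$. Hence, on $(0,1)$,
\begin{equation}
|J'|<k,\qquad (m-1)JJ''=J'^2-k^2.\label{J}
\end{equation}
Moreover $J'\geq0$ on $(0,1/2]$ and $J'(1/2)=0$. Note also that $K=\kappa k=k^2/(m-1)$.

We recall some standard facts. For $o\in M$ put $\rho_o=\sqrt{1+d(o,\cdot)^2}-1$. The Laplacian comparison theorem \cite{Q} gives $Ld\leq k\coth\kappa d$ off the cut locus. By Calabi's trick, $\rho_o$ has at each point a smooth upper support function $\tilde\rho$ which satisfies, at that point,
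\begin{equation}
|\nabla\tilde\rho|\leq1,\qquad L\tilde\rho\leq C_0:=m+k+1.\label{rho}
\end{equation}
This yields the following {\it maximum principle}. Let $v$ be continuous and bounded above on $[0,T]\times M$, and suppose that $\partial_tv\leq Lv+c|\nabla v|$ classically for $t>0$, with a constant $c\geq0$. Then $v\leq\sup v(0,\cdot)$, because $v-\delta\rho_o-\delta(C_0+c+1)t$ has no maximum with $t>0$ when $\delta>0$.

In particular, bounded solutions of the heat equation satisfy $u(t)=P_{t-s}u(s)$. Also, if $v$ and $b$ are bounded and smooth on $[0,T]\times M$, then
\begin{equation}
\partial_tv\leq Lv+b\quad\Longrightarrow\quad v(t)\leq P_tv(0)+\int_0^tP_{t-s}b(s)\,ds.\label{Duh}
\end{equation}
Finally, $(\ref{BL})$ gives
\begin{equation}
\|\nabla P_tf\|_\infty\leq C_T\,t^{-1/2}\|f\|_\infty,\qquad0<t\leq T.\label{sm}
\end{equation}

In proving the estimates for $P_tf$ we may assume that $\phi$ is smooth. Indeed, if $m>n$, Whitney's approximation theorem gives smooth $\phi_j$ with
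$$(1+|\nabla\phi|)\,|\nabla(\phi_j-\phi)|+|\nabla^2(\phi_j-\phi)|\leq1/j\quad\hbox{on }M.$$
The corresponding operators satisfy $(\ref{CD})$ with constants $K_j\to K$. For $f\in C_b(M)$, their semigroups satisfy $|(\partial_t-L)P^j_tf|\leq C/(j\sqrt t)$ by $(\ref{sm})$. Hence $P_t^jf\to P_tf$ uniformly by the maximum principle, and locally in $C^1$ by interior estimates. So we take $\phi$ smooth in the computations below.

The first part of the next lemma is the classical refinement of the Bochner formula used in Yau's estimate. A subscript $e$ denotes the derivative in the direction $e$.

\begin{lemma}\label{L1}
Let $f\in C^\infty(M)$.

{\rm (a)} Where $w=|\nabla f|>0$, we have, with $e=\nabla f/w$,
$$Lw-(Lf)_e\geq{(w_e-Lf)^2\over(m-1)w}-Kw.$$

{\rm (b)} Let $\varepsilon>0$ and $q=\sqrt{|\nabla f|^2+\varepsilon^2}$. Then, on all of $M$,
$${\nabla f\over q}\cdot\nabla(Lf-2\kappa q)\leq Lq-2\kappa Lf+2Kq+\kappa^2\varepsilon.$$
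\end{lemma}
{\it Proof}. Allow $\varepsilon\geq0$ and work at a point where $q>0$. Choose an orthonormal basis with $\nabla f/q=\theta e_1$, $0\leq\theta\leq1$. Then $q_i=\theta f_{1i}$. By the Bochner formula,
$$qLq-\nabla f\cdot\nabla Lf=|\nabla^2f|^2-|\nabla q|^2+Ric(L)(\nabla f,\nabla f).$$
We have $|\nabla^2f|^2-|\nabla q|^2\geq(1-\theta^2)f_{11}^2+\sum_{i\geq2}f_{ii}^2$. By the Cauchy--Schwarz inequality,
$$\sum_{i\geq2}f_{ii}^2+{(\nabla\phi\cdot\nabla f)^2\over m-n}\geq{(Lf-f_{11})^2\over m-1},$$
where the term with $\phi$ is absent if $m=n$. Thus $(\ref{CD})$ gives
$$qLq-\nabla f\cdot\nabla Lf\geq(1-\theta^2)f_{11}^2+{(Lf-f_{11})^2\over m-1}-Kq^2.$$
For $\varepsilon=0$ this is (a). For $\varepsilon>0$ we use $f_{11}^2\geq2\kappa qf_{11}-\kappa^2q^2$, and $z^2/(m-1)\geq2\kappa qz-Kq^2$ with $z=Lf-f_{11}$. After division by $q$,
$$Lq-{\nabla f\over q}\cdot\nabla Lf\geq2\kappa(Lf-\theta^2f_{11})-2Kq-\kappa^2(1-\theta^2)q.$$
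Since $\theta^2f_{11}=q^{-1}\nabla f\cdot\nabla q$ and $(1-\theta^2)q=\varepsilon^2/q\leq\varepsilon$, we obtain (b). \hfill$\square$

\medskip

Let $\mathcal A$ be the set of smooth functions $f:M\to[0,1]$ such that $|\nabla f|$ and $Lf$ are bounded. It is invariant under $f\mapsto1-f$. For $f\in\mathcal A$, applying $(\ref{Duh})$ to $\pm f$ gives $P_tf-f=\int_0^tP_sLf\,ds$. Hence $P_tLf=LP_tf$.

\begin{lemma}\label{L2}
Let $f\in\mathcal A$ and $\varepsilon>0$. There is a family $f_\tau\in\mathcal A$, $0\leq\tau\leq1$, smooth on $[0,1]\times M$, such that $f_0=f$ and
\begin{equation}
\partial_\tau f_\tau=Lf_\tau-2\kappa(q_\tau-\varepsilon),\qquad q_\tau=\sqrt{|\nabla f_\tau|^2+\varepsilon^2}.\label{flow}
\end{equation}
Put $u(t,\tau,x)=P_tf_\tau(x)$ and $V(t,\tau,x)=P_tq_\tau(x)$. For $t>0$, these functions and all their derivatives in $(t,x)$ are jointly continuous. For $t>0$ and $0\leq\tau<1$,
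\begin{align}
\partial_\tau u&=\partial_tu-2\kappa(V-\varepsilon),\label{ut}\\
\partial_\tau^+V&\leq\partial_tV-2\kappa Lu+2KV+\kappa^2\varepsilon,\label{Vt}
\end{align}
where $\partial_\tau^+$ is the upper right Dini derivative.
\end{lemma}
{\it Proof}. We solve
$$f_\tau=P_\tau f-2\kappa\int_0^\tau P_{\tau-s}(q_s-\varepsilon)\,ds$$
among functions on $[0,1]\times M$ which are bounded and continuous together with their spatial gradient. We use the norm $\sup e^{-\lambda\tau}(|f_\tau|+|\nabla f_\tau|)$. The term $P_\tau f$ lies in this space by $(\ref{BE})$. The map $\xi\mapsto\sqrt{|\xi|^2+\varepsilon^2}-\varepsilon$ is $1$-Lipschitz and vanishes at $0$. By $(\ref{sm})$, the right-hand side therefore has Lipschitz constant at most $2\kappa\int_0^1e^{-\lambda s}(1+Cs^{-1/2})\,ds$, which is less than $1$ for large $\lambda$. By local parabolic regularity the fixed point solves $(\ref{flow})$ and is smooth, up to $\tau=0$ because $f$ is smooth.

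Both $v=f_\tau$ and $v=f_{\tau+s}-f_\tau$ satisfy $|\partial_\tau v-Lv|\leq2\kappa|\nabla v|$. The maximum principle gives $0\leq f_\tau\leq1$ and
$$\|f_{\tau+s}-f_\tau\|_\infty\leq\|f_s-f\|_\infty\leq s\big(\|Lf\|_\infty+2\kappa\sup_\sigma\|\nabla f_\sigma\|_\infty\big).$$
So $\partial_\tau f_\tau$, and hence $Lf_\tau$, is bounded on $[0,1]\times M$. In particular $f_\tau\in\mathcal A$.

The functions $u$ and $V$ are uniformly bounded solutions of the heat equation in $(t,x)$. They are continuous in $\tau$ by dominated convergence. Interior estimates then give the joint continuity. Applying $P_t$ to $(\ref{flow})$ gives $(\ref{ut})$.

By Lemma \ref{L1}(b), $\partial_\tau q_\tau\leq Lq_\tau+b_\tau$, where $b_\tau=-2\kappa Lf_\tau+2Kq_\tau+\kappa^2\varepsilon$ is bounded and smooth. We use $(\ref{Duh})$ on $[\tau,\tau+s]$ and apply $P_t$. This gives
$$V(t,\tau+s,\cdot)\leq V(t+s,\tau,\cdot)+\int_0^sP_{t+s-\sigma}b_{\tau+\sigma}\,d\sigma.$$
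Since $P_tb_\tau=-2\kappa Lu+2KV+\kappa^2\varepsilon$ is jointly continuous, $(\ref{Vt})$ follows. \hfill$\square$

\section{Proof of Theorem \ref{T2}}

The square in Lemma \ref{L1}(a) has to compensate for the term $Kw$. For a harmonic function $u$ this works because $Lu=0$. For a solution of the heat equation, $Lu$ is unknown at a maximum point, and the square may vanish. We therefore maximize over the initial datum as well. Varying the datum along $(\ref{flow})$ supplies the missing bound on $Lu$.

\medskip
\noindent{\bf Step 1. An almost extremal datum.} We first prove $(\ref{C1})$ for $f\in\mathcal A$. Suppose that it fails. Then there are $T,\eta>0$ such that
\begin{equation}
E:=\sup\big\{\big(|\nabla P_tf|-P_t|\nabla f|-J(P_tf)\big)(x)-\eta t\big\}>0,\label{E}
\end{equation}
where the supremum is over $f\in\mathcal A$, $0<t\leq T$ and $x\in M$. By $(\ref{BE})$ and $(\ref{sm})$, for all $f\in\mathcal A$,
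$$|\nabla P_tf|-P_t|\nabla f|\leq(1-e^{-Kt})|\nabla P_tf|\leq KC_T\sqrt t.$$
Hence $E<\infty$, and there is $t_*\in(0,T)$ such that the expression in $(\ref{E})$ is less than $E/2$ whenever $t\leq t_*$. For $t_*\leq t\leq T$ and $f\in\mathcal A$ we have $|\nabla P_tf|\leq B:=C_Tt_*^{-1/2}$.

Let $0<\varepsilon<E/4$. It will be taken small in terms of $m,K,\eta,B$. Choose $(f,t_0,o)$ at which the expression in $(\ref{E})$ exceeds $E-\varepsilon$. Then $t_0>t_*$. Replacing $f$ by $1-f$ if necessary, we may assume that $P_{t_0}f(o)\leq1/2$.

Let $u$ and $V$ be given by Lemma \ref{L2} for this $f$ and this $\varepsilon$. On $[t_*,T]\times[0,1]\times M$ define
$$w=|\nabla u|,\qquad F=w-V-J(u)-(u-1/2)_+^3,$$
$$\widetilde F=F-\eta t-2\varepsilon\tau-\varepsilon\rho_o.$$
Since $f_\tau\in\mathcal A$ and $|\nabla f_\tau|\leq q_\tau\leq|\nabla f_\tau|+\varepsilon$, we have
$$\widetilde F\leq E-(u-1/2)_+^3-2\varepsilon\tau-\varepsilon\rho_o,\qquad\widetilde F(t_0,0,o)>E-2\varepsilon>E/2.$$
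So $\widetilde F$ attains its maximum at some point $(t,\tau,x)$, and at this point
\begin{equation}
t>t_*,\qquad\tau<1,\qquad(u-1/2)_+^3<2\varepsilon,\qquad V+J(u)<w\leq B.\label{pt}
\end{equation}
In particular $w>0$, hence $0<u<1$, and $F$ is $C^2$ in $(t,x)$ nearby. The computations below are made at this point, with $e=\nabla u/w$. By maximality and $(\ref{rho})$,
\begin{equation}
\partial_tF\geq\eta,\qquad\partial_\tau^+F\leq2\varepsilon,\qquad|\nabla F|\leq\varepsilon,\qquad LF\leq C_0\varepsilon.\label{max}
\end{equation}
The functions $u$ and $V$ solve the heat equation in $(t,x)$. Therefore Lemma \ref{L1}(a) gives
\begin{equation}
\eta-C_0\varepsilon\leq(\partial_t-L)F\leq Kw-{(w_e-Lu)^2\over(m-1)w}+\big(J''(u)+6(u-1/2)_+\big)w^2.\label{key}
\end{equation}

\noindent{\bf Step 2. The case $u>1/2$.} By $(\ref{J})$ and $w>J(u)$,
$$Kw+J''(u)w^2\leq\big(K+J(u)J''(u)\big)w={J'(u)^2\over m-1}\,w.$$
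So the right-hand side of $(\ref{key})$ is at most $BJ'(u)^2/(m-1)+6B^2(u-1/2)$. This tends to $0$ with $\varepsilon$, because $0<u-1/2<(2\varepsilon)^{1/3}$ and $J'(1/2)=0$. For small $\varepsilon$ we have a contradiction.

\medskip
\noindent{\bf Step 3. The case $u\leq1/2$.} Put $\alpha=J'(u)\in[0,k)$. Differentiating $(\ref{ut})$ in $x$ gives $\partial_\tau w=\partial_tw-2\kappa V_e$. Together with $(\ref{ut})$, $(\ref{Vt})$ and $K=\kappa k$, this yields
$$\partial_\tau^+F\geq\partial_tF-2\kappa\big(V_e-Lu+(k-\alpha)V\big)-(\kappa^2+2\kappa\alpha)\varepsilon.$$
By the first two inequalities in $(\ref{max})$,
$$V_e-Lu\geq-(k-\alpha)V+{\eta-(2+\kappa^2+2K)\varepsilon\over2\kappa}.$$
By the third, $w_e\geq V_e+\alpha w-\varepsilon$. For small $\varepsilon$ we conclude that
$$w_e-Lu\geq\alpha w-(k-\alpha)V.$$
We now use $z^2/w\geq2\alpha z-\alpha^2w$ with $z=w_e-Lu$. Since $0\leq\alpha<k$ and $V\geq0$,
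$${(w_e-Lu)^2\over w}\geq\alpha^2w-2\alpha(k-\alpha)V\geq\alpha^2w-(k^2-\alpha^2)V.$$
Insert this and $(\ref{J})$ in $(\ref{key})$, and use $V<w-J(u)$ from $(\ref{pt})$. We find
\begin{align*}
(m-1)(\eta-C_0\varepsilon)&\leq(k^2-\alpha^2)\Big(w+V-{w^2\over J(u)}\Big)\\
&\leq-(k^2-\alpha^2){(w-J(u))^2\over J(u)}\leq0.
\end{align*}
For small $\varepsilon$ this is again a contradiction. Thus $(\ref{C1})$ holds on $\mathcal A$.

\medskip
\noindent{\bf Step 4. General data.} In particular, $(\ref{C1})$ holds for smooth compactly supported $f$ with values in $[0,1]$. By the approximation in Section 2, this remains true for $\phi\in C^2(M)$.

By cutting off and mollifying, any Lipschitz $f:M\to[0,1]$ is a pointwise limit of such functions $f_j$, with $\nabla f_j\to\nabla f$ boundedly almost everywhere. Then $P_t|\nabla f_j|\to P_t|\nabla f|$, and $P_tf_j\to P_tf$ locally in $C^1$. This proves $(\ref{C1})$.

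Since $J(a)\leq ka$, scaling gives $(\ref{C2})$ for $f\geq0$. For general $f$, add the inequalities for $f_+$ and $f_-$, and use $|\nabla f_+|+|\nabla f_-|=|\nabla f|$ almost everywhere. \hfill$\square$

\section{Hamilton's Harnack inequality}

We insert Theorem \ref{T2} in the interpolation argument of Bakry and Ledoux \cite{BL1}.

\medskip
\noindent{\bf Proof of Theorem \ref{T1}}. We have $v(t)=P_{t-s}v(s)$ for $0<s<t$, and we may let $s\to0$ at the end. So it suffices to treat $v=P_tf$ with $f:M\to[0,1]$ continuous. Replacing $f$ by $\delta+(1-2\delta)P_\delta f$ and letting $\delta\to0$, we may assume that $f$ is smooth, has bounded gradient, and takes values in $[\delta,1-\delta]$.

Fix $(t,x)$. For $0\leq s\leq t$ put
$$\Lambda(s)=P_s\big(I(P_{t-s}f)\big)(x),\qquad N(s)=P_s|\nabla P_{t-s}f|(x).$$
Since $II''=-1$, we have $(\partial_\sigma-L)I(P_\sigma f)=|\nabla P_\sigma f|^2/I(P_\sigma f)$, which is bounded and smooth for $0\leq\sigma\leq t$. By $(\ref{Duh})$, applied with both signs,
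$$\Lambda'(s)=-P_s\Big({|\nabla P_{t-s}f|^2\over I(P_{t-s}f)}\Big)(x).$$
The Cauchy--Schwarz inequality gives $-\Lambda\Lambda'\geq N^2$. Hence
\begin{equation}
2\int_0^tN(s)^2ds\leq\Lambda(0)^2=I(v)^2.\label{N}
\end{equation}
Now apply $(\ref{BE})$ and $(\ref{C1})$, at time $s$, to the function $P_{t-s}f$. This gives
$$N(s)\geq\max\big\{e^{-Ks}|\nabla v|,\ |\nabla v|-J(v)\big\}.$$
We obtain $(\ref{M3})$, and $(\ref{M1})$ follows.

For $(\ref{M2})$ we use $J(a)\leq ka$ and the classical bound $I(a)\leq a\sqrt{2\log(1/a)}$. To check the latter, let $Z$ be standard normal with $\mathbb P(Z>z)=a$. Then $\lambda:=I(a)/a=\mathbb E[Z\mid Z>z]$. Jensen's inequality gives $e^{\lambda^2}\leq\mathbb E[e^{\lambda Z}\mid Z>z]\leq e^{\lambda^2/2}/a$, as required. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{T4}}. For $(\ref{H1})$ we may again assume that $f$ is smooth with bounded gradient. With $N$ as above, $(\ref{Duh})$ and the Cauchy--Schwarz inequality give, at $x$,
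$$P_t(f\log f)-P_tf\log P_tf=\int_0^tP_s\Big({|\nabla P_{t-s}f|^2\over P_{t-s}f}\Big)ds\geq{1\over P_tf}\int_0^tN(s)^2ds.$$
By $(\ref{C2})$, $N(s)\geq(|\nabla P_tf|-kP_tf)_+$. This proves $(\ref{H1})$.

We pass to $(\ref{H2})$ as in \cite{ATW}. Let $\gamma:[0,1]\to M$ be a minimal geodesic from $x$ to $y$, and let $\beta=1+(p-1)s$. Let $\mathcal E\geq0$ be the value at $\gamma(s)$ of $P_t(f^\beta\log f^\beta)/P_t(f^\beta)-\log P_t(f^\beta)$. By $(\ref{H1})$ for $f^\beta$,
$${d\over ds}\Big({1\over\beta}\log P_t(f^\beta)(\gamma(s))\Big)\geq{p-1\over\beta^2}\mathcal E-{d\over\beta}\Big(\sqrt{\mathcal E/t}+k\Big)\geq-{d^2\over4(p-1)t}-kd.$$
Integration over $[0,1]$ gives $(\ref{H2})$.

For $(\ref{H3})$, parametrize $\gamma$ by arc length. Let $h:M\to[0,1]$ be Lipschitz, and put $h_r(z)=\max\{h(z'):d(z,z')\leq r\}$. This is Lipschitz in $(r,z)$. At every point where $h_r$ is differentiable,
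$$\liminf_{s\downarrow0}\,(h_{r+s}-h_r)/s\geq|\nabla h_r|.$$
Put $G(r)=P_th_r(\gamma(r))$, which is continuous. By Fatou's lemma and $(\ref{C2})$, its lower right Dini derivative is at least
$$\big(P_t|\nabla h_r|-|\nabla P_th_r|\big)(\gamma(r))\geq-kG(r).$$
Hence $P_th(x)\leq e^{kd}P_th_d(y)$. Take $h=(1-j\,d(\cdot,S))_+$ and let $j\to\infty$. \hfill$\square$

\section{Gradient estimate of the heat kernel}

\noindent{\bf Proof of Corollary \ref{Cor}}. We argue as in \cite{Ko, Li16}, with $(\ref{M2})$ in place of $(\ref{Ham})$. Under $(\ref{CD})$, $(M,d,\mu)$ is an $RCD^*(-K,m)$ space. Fix $\theta\in(0,1)$, and let $C$ denote constants depending only on $m$ and $\theta$. By \cite[Theorem 1.2]{JLZ}, applied after rescaling to $K=1$,
$${e^{-CKt}\over C\mu(B_y(\sqrt t))}\exp\Big(-{d^2(x,y)\over(4-\theta)t}\Big)\leq p_t(x,y)\leq{Ce^{CKt}\over\mu(B_y(\sqrt t))}.$$
Thus the solution $u(s,\cdot)=p_{\theta t+s}(\cdot,y)$, $0<s\leq(1-\theta)t$, is bounded by $A=Ce^{CKt}/\mu(B_y(\sqrt{\theta t}))$. By the volume comparison theorem \cite{Q},
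$$\mu(B_y(\sqrt t))\leq\theta^{-m/2}e^{k\sqrt t}\mu(B_y(\sqrt{\theta t})).$$
Therefore
$$\log{A\over p_t(x,y)}\leq{d^2(x,y)\over(4-\theta)t}+C(1+Kt).$$
Applying $(\ref{M2})$ at $s=(1-\theta)t$, we get
$$|\nabla_x\log p_t(x,y)|\leq{d(x,y)\over t\sqrt{(4-\theta)(1-\theta)}}+C\Big({1\over\sqrt t}+\sqrt K\Big).$$
It remains to choose $\theta$ small in terms of $\delta$. \hfill$\square$

\section{Proof of Theorem \ref{T3}}

Let $M$ be the $n$-dimensional hyperbolic space of curvature $-\kappa^2$, and let $r$ be the signed distance to a totally geodesic hypersurface. For $n=1$, take $M=\mathbb R$ with coordinate $r$. Put $\phi=-(m-n)\log\cosh\kappa r$. Since $\nabla^2r=\kappa\tanh(\kappa r)(g-dr^2)$, we have $\nabla^2\cosh\kappa r\leq\kappa^2\cosh(\kappa r)\,g$. Hence
$$Ric_{m,n}(L)=Ric-(m-n){\nabla^2\cosh\kappa r\over\cosh\kappa r}\geq-(m-1)\kappa^2=-K.$$
On functions of $r$, $L=\partial_r^2+k\tanh(\kappa r)\partial_r$. In particular, $f=\Theta(r)$ is $L$-harmonic, and $|\nabla f|=J(f)$.

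\medskip
\noindent{\bf Proof of (iii)}. For this $f$ we have $P_tf=f$ and $|\nabla P_tf|=J(f)$, and $f$ takes every value in $(0,1)$. By $(\ref{N})$, $\int_0^\infty(P_s|\nabla f|)^2ds<\infty$ at every point. So $\liminf_{t\to\infty}P_t|\nabla f|=0$, and (iii) follows.

\medskip
\noindent{\bf Proof of (i)}. The ratio is at most $1$ by $(\ref{M1})$. The solution $\Theta(r)$ gives $Q(t,a)\geq J(a)$. The solution $\Phi(x_1/\sqrt{2t})$ on $\mathbb R^n$ gives $Q(t,a)\geq I(a)/\sqrt{2t}$. So the ratio is at least $1/2$.

Let $(t_j,a_j)$ leave every compact set. By the symmetry $u\mapsto1-u$ we may assume $a_j\leq1/2$. It suffices to treat subsequences along which $I(a_j)/(\sqrt{2t_j}J(a_j))$ has a limit in $[0,\infty]$. If this limit is $0$ or $\infty$, the two lower bounds above show that the ratio tends to $1$.

Otherwise $a_j\to0$. As $a\to0$ we have $J(a)\sim ka$ and $I(a)\sim a\sqrt{2\log(1/a)}$. Hence $t_j\to\infty$ and $t_j^{-1}\log(1/a_j)\to\sigma^2$ for some $\sigma\in(0,\infty)$. We must show that
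\begin{equation}
\liminf_{j\to\infty}Q(t_j,a_j)/a_j\geq\sigma+k.\label{low}
\end{equation}

For $s>0$ put $\lambda_s=s(s+k)$. Let $h_s(r)$ be the solution of $Lh_s=\lambda_sh_s$ with $h_s\sim e^{(s+k)r}$ and $h_s'/h_s\to s+k$ as $r\to-\infty$. It exists because $\tanh\kappa r$ converges exponentially fast at infinity. The equation shows that $h_s$ stays positive and increasing. The exponents at $+\infty$ are $s$ and $-s-k$, so $e^{-sr}h_s$ has a positive limit as $r\to+\infty$.

Fix $r_0\in\mathbb R$, $0<s<\sigma$, and $p>1$ with $ps^2<\sigma^2$. The asymptotics at both ends give $h_s^p\leq Ch_{ps}$. Put
$$c_j={2a_je^{-\lambda_st_j}\over h_s(r_0)},\qquad u_j=P_t\min\{c_jh_s,1\}.$$
Since $y-y^p\leq\min\{y,1\}\leq y$ for $y\geq0$, the maximum principle gives
$$c_je^{\lambda_st}h_s-Cc_j^pe^{\lambda_{ps}t}h_{ps}\leq u_j\leq c_je^{\lambda_st}h_s.$$
As $\lambda_{ps}-p\lambda_s=p(p-1)s^2$, we have
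$$a_j^{-1}c_j^pe^{\lambda_{ps}t_j}=C'\big(a_je^{ps^2t_j}\big)^{p-1}\longrightarrow0.$$
Therefore $u_j(t_j+t,r)/a_j\to2e^{\lambda_st}h_s(r)/h_s(r_0)$ locally uniformly in $(t,r)\in\mathbb R^2$. By interior estimates the derivatives converge too. For large $j$, we can multiply $u_j$ by a constant in $(0,1)$ so that its value at $(t_j,r_0)$ is exactly $a_j$. This does not change $\nabla\log u_j$. So the left-hand side of $(\ref{low})$ is at least $h_s'(r_0)/h_s(r_0)$. Letting $r_0\to-\infty$ and then $s\to\sigma$ proves $(\ref{low})$.

\medskip
\noindent{\bf Proof of (ii)}. The upper limit is at most $k$ by $(\ref{M2})$. For the lower limit, put $\psi=\cosh^{(m-1)/2}(\kappa r)$ and
$$U={\psi''\over\psi}={k^2\over4}\tanh^2\kappa r+{K\over2\cosh^2\kappa r}.$$
On functions of $r$ we have $L=\psi^{-1}(\partial_r^2-U)\psi$. By the Feynman--Kac formula, the transition density of this diffusion with respect to Lebesgue measure is
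$$\pi_t(r,y)={\psi(y)\over\psi(r)}\,{e^{-(y-r)^2/4t}\over\sqrt{4\pi t}}\,R_t(r,y),$$
$$R_t(r,y)=\mathbb E\exp\Big(-\int_0^tU\big(r+{s\over t}(y-r)+b_s\big)ds\Big).$$
Here $b$ is the Brownian bridge from $0$ to $0$ on $[0,t]$ for the generator $\partial_r^2$. The functions $U$ and $U'$ are bounded, and $U'$ tends to $0$ at infinity. Thus, for fixed $t$, both $\log R_t$ and $\partial_r\log R_t$ are bounded. By dominated convergence, $\partial_r\log R_t(r,y)\to0$ as $y\to\infty$.

Consider the solutions $u_z(t,r)=\int_z^\infty\pi_t(r,y)\,dy$, and fix $(t,r)$. The map $z\mapsto u_z(t,r)$ is a decreasing bijection from $\mathbb R$ onto $(0,1)$. As $z\to\infty$,
$$\partial_r\log u_z\geq\inf_{y\geq z}\partial_r\log\pi_t(r,y)\geq{z-r\over2t}-{k\over2}\tanh\kappa r-o(1).$$
On the other hand, $\psi(y)\geq ce^{ky/2}$. Integrating over $[z,z+1/z]$ only, we get
$$\log{1\over u_z}\leq{(z-r)^2\over4t}-{kz\over2}+\log z+O(1)=t\Big({z-r\over2t}-{k\over2}\Big)^2+O(\log z).$$
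Hence $\sqrt{t^{-1}\log(1/u_z)}\leq(z-r)/(2t)-k/2+o(1)$. It follows that
$$\liminf_{a\to0}\Big({Q(t,a)\over a}-\sqrt{\log(1/a)\over t}\Big)\geq{k\over2}(1-\tanh\kappa r).$$
Letting $r\to-\infty$ completes the proof. \hfill$\square$

\end{document}
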